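# A short proof of the dispersive limit from the Kawahara equation to the KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molinet and Wang proved that solutions of $u_t+u_{xxx}+\varepsilon\partial_x^5u+uu_x=0$ converge to solutions of KdV in $C([0,T];H^s(\mathbb R))$ as $\varepsilon\to0$, for every $s\ge1$. They also proved that the Cauchy problem is well-posed uniformly in $\varepsilon$. We give a short proof of both statements, including the endpoint $s=1$. The only dispersive input to the uniform estimates is van der Corput's lemma. The main step is an exact identity for a frequency-localized wave action, in which the contribution of the inflection point of the dispersion relation cancels.

## 1. Introduction

We consider real-valued solutions on the line of

$$u_t+u_{xxx}+\varepsilon\,\partial_x^5u+uu_x=0,\qquad u(0)=\varphi,\qquad 0\le\varepsilon\le1. \tag{1}$$

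This is the Kawahara equation for $\varepsilon>0$ and the KdV equation for $\varepsilon=0$.

For each **fixed** $\varepsilon$, equation (1) is globally well-posed in $H^s$, $s\ge1$. See [KPV, B] for KdV and [CDT, CG] for Kawahara. Precisely, (1) defines a flow on $H^1$, and the solution map $\varphi\mapsto S_\varepsilon\varphi$ is continuous from $H^s$ to $C([0,T];H^s)$ for all $s\ge1$ and $T>0$. As in [MW], we take this as known. It carries no uniformity in $\varepsilon$, and we use it only to define the solutions and to approximate them by smooth ones.

**Theorem.**

**(a)** *For each $R>0$ there is $T_R\in(0,1)$ with the following property. For all $s\ge1$, $\varepsilon\in[0,1]$ and $\varphi\in H^s$ with $\|\varphi\|_{H^1}\le R$,*
$$\sup_{0\le t\le T_R}\|S_\varepsilon\varphi(t)\|_{H^s}\le C_s\|\varphi\|_{H^s},$$
*where $C_s$ depends only on $s$.*

**(b)** *For all $s\ge1$ and $T>0$, the map $(\varepsilon,\varphi)\mapsto S_\varepsilon\varphi$ is continuous from $[0,1]\times H^s$ to $C([0,T];H^s)$. In particular, for every $\varphi\in H^s$,*
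$$S_\varepsilon\varphi\to S_0\varphi\quad\text{in } C([0,T];H^s)\quad\text{as }\varepsilon\to0.$$

**(c)** *If $s\ge1$, $T>0$ and $\varphi_k\to\varphi$ in $H^s$, then*
$$\sup_{0\le\varepsilon\le1}\|S_\varepsilon\varphi_k-S_\varepsilon\varphi\|_{C([0,T];H^s)}\to0 .$$

### Previous results

For $s>3/2$, the limit follows from the classical energy method and the argument of Bona and Smith [BS]. The range $s\ge1$ is due to Molinet and Wang [MW]. Their Theorem 1.1 is the last assertion of (b), and their Theorem 1.2 consists of (a) and of (c) on a short time interval. I know of no later improvement or simplification of their result.

The difficulty is that the phase $p(\xi)=\xi^3-\varepsilon\xi^5$ has a stationary point and an inflection point at frequencies of size $\varepsilon^{-1/2}$. Estimates for general dispersion relations, such as those in [CG, MT], assume that $p'$ and $p''$ are nondegenerate beyond a fixed frequency. They therefore do not apply uniformly in $\varepsilon$.

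The proof in [MW] treats two frequency regions by different methods. Away from the stationary point, it proves a bilinear estimate in Besov-type Bourgain spaces, using local smoothing, maximal function and Strichartz estimates and a case analysis of the resonance function. Near the stationary point, it uses the method of Koch and Tzvetkov [KT] and a Kato–Ponce commutator estimate. Both parts are then repeated in $L^2$ for differences of solutions, and a Bona–Smith argument concludes.

### What is new

The contribution of this paper is the proof; the range of $s$ is that of [MW]. We use no Bourgain spaces, resonance analysis, local smoothing, maximal estimates, Kato–Ponce estimate or Bona–Smith argument. The stationary point plays no role.

The usual energy estimate requires $u_x\in L^1_tL^\infty_x$. For $H^1$ data, the short-time Strichartz estimate of [KT] falls short of this in two ways. The sum over dyadic frequencies diverges logarithmically, and the estimate degenerates at the inflection point.

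One identity, (7) below, removes both obstacles. We measure the part of $u$ at frequency $N$ by a localized wave action $N\int h(\xi/N)\,\xi^{-1}|\hat u|^2d\xi$, with the cutoff constant near the inflection point. In the time derivative of this quantity, $u_x$ is needed only in $L^2$. The factor placed in $L^\infty$ has frequencies $\gtrsim N$, none of them near the inflection point.

The other ideas are borrowed. Lemma 1 is the argument of [KT]. Controlling high-frequency tails by weighted norms follows [KT] and the frequency envelopes of [T]. Proposition 4 is a weak–strong estimate with a logarithmic loss, in the spirit of Yudovich [Y]. Wave action is a classical notion in modulation theory [W].

### Conventions

The Fourier transform is unitary, $\|\cdot\|_q$ is the norm of $L^q(\mathbb R)$, and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. The *spectrum* of $f$ is the support of $\hat f$. Constants in $\lesssim$ are absolute, and those in $\lesssim_s$ depend only on $s$.

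A *smooth solution* is a solution with data in $\bigcap_sH^s$. It is smooth in time with values in every $H^s$, and it conserves $\|u\|_2$.

We use three textbook inequalities.

- Sobolev: $\|f\|_\infty\le\|f\|_{H^1}$.
- Bernstein: $\|f'\|_\infty\lesssim\lambda\|f\|_\infty$ if the spectrum of $f$ lies in $[-\lambda,\lambda]$.
- Van der Corput [S, Ch. VIII, §1]: if $\Phi$ is real and smooth and $|\Phi''|\ge\mu>0$ on a bounded interval $E$, then $\big|\int_Ee^{i\Phi(\xi)}d\xi\big|\lesssim\mu^{-1/2}$.

## 2. Two estimates at a dyadic frequency

For $\varepsilon>0$ put $\xi_*=\sqrt{3/(10\varepsilon)}$, so that $p''(\xi)=6\xi(1-\xi^2/\xi_*^2)$. Define
$$N_*=\tfrac57\xi_*,\qquad J=\big[\tfrac67\xi_*,\tfrac87\xi_*\big]=\big[\tfrac65N_*,\tfrac85N_*\big].$$
Choose $N_0\in[1,2)$ with $N_*/N_0\in2^{\mathbb Z}$. For $\varepsilon=0$ put $J=\emptyset$ and $N_0=1$. In both cases

$$|p''(\xi)|\ge|\xi|\qquad\text{if }|\xi|\notin J. \tag{2}$$

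Let $N_j=2^jN_0$, where dyadic indices always run over the nonnegative integers. We use the following sharp Fourier projections.

- $\Delta_0$ projects onto $|\xi|<N_1$, and $\Delta_j$ projects onto $N_j\le|\xi|<2N_j$ for $j\ge1$.
- $B$ projects onto the bad band $|\xi|\in J$, and $G=1-B$.

For each $j$ we split
$$u=\ell_j+r_j,\qquad r_j=\sum_{k\ge j-2}\Delta_ku .$$
The spectrum of $\ell_j$ lies in $|\xi|\le N_j/4$, and $\ell_j=0$ for $j\le2$.

**Lemma 1 (short-time dispersion).** *Let $u$ be a smooth solution with $\|u(t)\|_{H^1}\le M$ on $[0,T]$, where $T\le1$. Then for all $j\ge0$,*
$$\int_0^T\|G\Delta_ju\|_\infty\,dt\lesssim T^{3/4}(1+M)\sup_{[0,T]}\|r_j\|_2 .$$

*Proof.* For $j=0$, the Cauchy–Schwarz inequality in $\xi$ gives $\|G\Delta_0u\|_\infty\lesssim\|u\|_2=\|r_0\|_2$.

Let $j\ge1$, $N=N_j$ and $\Pi=G\Delta_j$, and let $U(t)$ be the Fourier multiplier with symbol $e^{itp(\xi)}$. By (2), $\Pi$ projects onto at most four bounded intervals, on which $|p''|\ge N$. Van der Corput's lemma, applied to the kernel, gives
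$$\|U(t)\Pi\|_{L^1\to L^\infty}\lesssim(N|t|)^{-1/2}.$$
Hence, if $I$ is a time interval and $\|\Psi(t)\|_1\le1$ on $I$,
$$\Big\|\int_IU(-t)\Pi\Psi(t)\,dt\Big\|_2^2\lesssim\iint_{I\times I}\frac{dt\,dt'}{(N|t-t'|)^{1/2}}\lesssim N^{-1/2}|I|^{3/2}.$$
By duality,

$$\int_I\|U(t)\Pi f\|_\infty\,dt\lesssim N^{-1/4}|I|^{3/4}\|f\|_2. \tag{3}$$

We have $\Pi(\ell_j^2)=0$ and $u^2-\ell_j^2=(u+\ell_j)r_j$. Therefore
$$\|\Pi(uu_x)\|_2\lesssim NM\|r_j\|_2,\qquad \|\Pi u\|_2\le\|r_j\|_2 .$$
Suppose $I\subset[0,T]$ and $|I|\le1/N$. Duhamel's formula from the left endpoint of $I$, Minkowski's inequality and (3) give
$$\int_I\|\Pi u\|_\infty\,dt\lesssim N^{-1/4}|I|^{3/4}(1+M)\sup_{[0,T]}\|r_j\|_2 .$$
Split $[0,T]$ into $\lceil N\rceil\le2N$ equal intervals and add these estimates. ∎

The next lemma is the main step. Its left side includes the bad band, but the $L^\infty$ norm on its right side does not.

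**Lemma 2 (flux of wave action).** *For every smooth solution, $j\ge0$ and $t\ge0$,*

$$\|\Delta_ju(t)\|_2^2\lesssim\|r_j(0)\|_2^2+\int_0^t\|u_x\|_2\,\|r_j\|_2\,\|Gr_j\|_\infty\,dt'. \tag{4}$$

*Proof.* For $j=0$ this follows from conservation of $\|u\|_2$. Let $j\ge1$, and write $N,\ell,r$ for $N_j,\ell_j,r_j$.

Fix once and for all a smooth odd function $h$ with $0\le h\le1$ on $[0,\infty)$ and
$$h=1\ \text{ on }[1,2],\qquad h=0\ \text{ on }\big[0,\tfrac45\big]\cup\big[\tfrac{12}5,\infty\big).$$
Put $m(\xi)=Nh(\xi/N)/\xi$ and $A(t)=\int m|\hat u|^2d\xi$. Then $0\le m\le\frac54$ and

$$\tfrac12\|\Delta_ju\|_2^2\le A\le\tfrac54\|r\|_2^2. \tag{5}$$

Let $H$ be the Fourier multiplier with symbol $i\xi m(\xi)=iNh(\xi/N)$. It is antisymmetric and preserves real functions.

*Step 1: the derivative of $A$.* The linear terms of (1) do not contribute to $A'$. The symbol of $H$ vanishes on the spectra of $\ell$ and $\ell^2$. Hence
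$$A'=\int u^2\,Hu\,dx=\int(2\ell+r)\,r\,Hr\,dx .$$
Set $b=Br$, $g=Gr$ and $v=\ell+\frac12b$. Then $r=b+g$ and $2\ell+r=g+2v$, so
$$A'=\int g\,r\,Hr\,dx+2\int v\,r\,Hr\,dx .$$

*Step 2: the cancellation.* We claim that

$$\int v\,b\,Hb\,dx=0. \tag{6}$$

If $\varepsilon=0$, then $b=0$. Otherwise $J/N=2^\nu[\frac65,\frac85]$ for some integer $\nu$. If $\nu\ne0$, then $h$ vanishes on $J/N$, so $Hb=0$.

If $\nu=0$, then $h=1$ on $J/N$. Writing $b_\pm$ for the positive and negative frequency parts of $b$, we get
$$b\,Hb=iN(b_++b_-)(b_+-b_-)=iN(b_+^2-b_-^2).$$
The spectrum of this function lies in $|\xi|\ge\frac{12}5N$, while that of $v$ lies in $|\xi|\le\frac85N$. This proves (6).

Since $g=r-b$, we have
$$2(r\,Hr-b\,Hb)=g\,H(r+b)+(r+b)\,Hg .$$
Multiply by $v$, integrate, and use (6) and the antisymmetry of $H$. With $[v,H]f=vHf-H(vf)$, Step 1 becomes

$$\boxed{\;A'=\int g\,\Big(r\,Hr+[v,H](r+b)\Big)\,dx.\;} \tag{7}$$

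*Step 3: the bound.* The operator $H$ is convolution with $N^2\kappa(Ny)$ for a fixed Schwartz function $\kappa$. Thus
$$[v,H]f(x)=\int N^2\kappa(Ny)\,\big(v(x)-v(x-y)\big)\,f(x-y)\,dy .$$
Since $\|v-v(\cdot-y)\|_2\le|y|\,\|v_x\|_2$, the Cauchy–Schwarz inequality in $x$ gives
$$\|[v,H]f\|_1\le\|y\kappa\|_1\,\|v_x\|_2\,\|f\|_2 .$$
By Plancherel's theorem,
$$\|v_x\|_2\le\|u_x\|_2,\qquad\|Hr\|_2\le\tfrac54\|u_x\|_2,\qquad\|r+b\|_2\le2\|r\|_2 .$$
So (7) yields $|A'|\lesssim\|g\|_\infty\|u_x\|_2\|r\|_2$. Integrate in time and use (5). ∎

## 3. Uniform bounds and uniform tails

For $s\ge1$ and $K\ge1$ define
$$\|f\|_{s,K}=\big\|\langle\xi\rangle^s\min\big(1,\langle\xi\rangle/K\big)\hat f\,\big\|_2 .$$
Then $\|f\|_{s,K}\le\|f\|_{s,1}=\|f\|_{H^s}$. For $f\in H^s$, splitting at $\langle\xi\rangle=K$ and dominated convergence give, respectively,

$$\|f\|_{H^s}\le K^s\|f\|_2+\|f\|_{s,K},\qquad\lim_{K\to\infty}\|f\|_{s,K}=0. \tag{8}$$

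**Proposition 3.** *For each $R>0$ there is $T_R\in(0,1)$ such that, for all $s,K\ge1$, $\varepsilon\in[0,1]$ and $\varphi\in H^s$ with $\|\varphi\|_{H^1}\le R$,*
$$\sup_{[0,T_R]}\|S_\varepsilon\varphi\|_{s,K}\le C_s\|\varphi\|_{s,K}.$$

*Proof.* By truncating $\hat\varphi$ and using the continuity of $S_\varepsilon$, we may assume that $u=S_\varepsilon\varphi$ is smooth.

For sequences $a=(a_j)_{j\ge0}$ set
$$\omega_j=2^{js}\min(1,2^j/K),\qquad|a|_{s,K}^2=\sum_j\omega_j^2a_j^2,\qquad(Qa)_j=\sum_{k\ge j-2}a_k .$$
The norm $\|f\|_{s,K}$ is comparable to $|(\|\Delta_jf\|_2)_j|_{s,K}$, with constants depending only on $s$. Since $2\le\omega_{j+1}/\omega_j\le2^{s+1}$, we have $\omega_j/\omega_k\le4^s2^{j-k}$ for $k\ge j-2$. Young's inequality for sequences gives

$$|Qa|_{s,K}\lesssim_s|a|_{s,K}. \tag{9}$$

Suppose that $T\le1$ and $\|u\|_{H^1}\le M$ on $[0,T]$. Put
$$a_j=\sup_{[0,T]}\|\Delta_ju\|_2,\qquad c_j=\|\Delta_j\varphi\|_2 .$$
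Then $|a|_{s,K}$ is finite, because $u$ is smooth. We have $\|r_j\|_2\le(Qa)_j$ on $[0,T]$. Summing Lemma 1 over the indices $k\ge j-2$ gives
$$\int_0^T\|Gr_j\|_\infty\,dt\lesssim T^{3/4}(1+M)(Q^2a)_j .$$
Lemma 2 therefore yields
$$a_j^2\lesssim(Qc)_j^2+T^{3/4}(1+M)^2\,(Qa)_j\,(Q^2a)_j .$$
Multiply by $\omega_j^2$ and sum in $j$. By the Cauchy–Schwarz inequality and (9),
$$|a|_{s,K}^2\lesssim_s\|\varphi\|_{s,K}^2+T^{3/4}(1+M)^2\,|a|_{s,K}^2 .$$
Hence there are $\delta_s\in(0,1)$ and $D_s\ge1$, depending only on $s$, such that

$$T^{3/4}(1+M)^2\le\delta_s\quad\Longrightarrow\quad|a|_{s,K}+\sup_{[0,T]}\|u\|_{s,K}\le D_s\|\varphi\|_{s,K}. \tag{10}$$

Now take $M=2D_1R$ and define $T_R$ by $T_R^{3/4}(1+M)^2=\delta_1$. If $\|u(t)\|_{H^1}$ first reached $M$ at a time $T\le T_R$, then (10) with $s=K=1$ would give $M\le D_1R$, which is false. So $\|u\|_{H^1}\le M$ on $[0,T_R]$.

For general $s$ and $K$, divide $[0,T_R]$ into $\lceil(\delta_1/\delta_s)^{4/3}\rceil$ equal intervals and apply (10) on each in turn. The number of intervals depends only on $s$. ∎

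## 4. Stability in $L^2$

**Proposition 4.** *Fix $\varepsilon\in[0,1]$ and $R>0$. There is $C=C(\varepsilon,R)$ such that, for all $\tilde\varepsilon\in[0,1]$, all $\varphi,\tilde\varphi$ of $H^1$ norm at most $R$, and all integers $n\ge1$,*
$$\sup_{[0,T_R]}\|S_{\tilde\varepsilon}\tilde\varphi-S_\varepsilon\varphi\|_2^2\le Ce^{C\sqrt n}\Big(\|\tilde\varphi-\varphi\|_2^2+2^{-n}+2^{3n}|\tilde\varepsilon-\varepsilon|\Big).$$

The constant does not depend on $\tilde\varepsilon$. For the KdV limit one takes $\varepsilon=0$.

*Proof.* By density we may assume that $u=S_\varepsilon\varphi$ and $\tilde u=S_{\tilde\varepsilon}\tilde\varphi$ are smooth. By Proposition 3, both are bounded in $H^1$ by $C_1R$ on $[0,T_R]$. Using the projections associated with $\varepsilon$, put
$$P=\Delta_0+\dots+\Delta_n,\qquad z=Pu=BPu+\sum_{j\le n}G\Delta_ju .$$

We first bound $z_x$. The Cauchy–Schwarz inequality in $\xi$ gives $\|\partial_xBPu\|_\infty\le|J|^{1/2}\|u_x\|_2\le C$. Let $a_j=\sup_{[0,T_R]}\|\Delta_ju\|_2$, so that $|a|_{1,1}\le D_1R$ by (10). Bernstein's inequality, Lemma 1, the Cauchy–Schwarz inequality in $j$, and (9) give

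$$\int_0^{T_R}\|z_x\|_\infty\,dt\le C+C\sum_{j\le n}2^j(Qa)_j\le C+C\sqrt{n+1}\,|Qa|_{1,1}\le C\sqrt n. \tag{11}$$

Next, $z$ approximately solves the equation of $\tilde u$:
$$z_t+z_{xxx}+\tilde\varepsilon\,\partial_x^5z+zz_x=\rho_x,$$
where
$$\rho=\tfrac12(z^2-u^2)+\tfrac12(1-P)(u^2)+(\tilde\varepsilon-\varepsilon)\,\partial_x^4z .$$
The functions $u$, $z$ and $u^2$ are bounded in $H^1$, and $\|(1-P)f\|_2\le2^{-n}\|f\|_{H^1}$. Therefore
$$\|\rho\|_2\le C\big(2^{-n}+2^{3n}|\tilde\varepsilon-\varepsilon|\big).$$

The difference $w=\tilde u-z$ satisfies
$$w_t+w_{xxx}+\tilde\varepsilon\,\partial_x^5w+ww_x+(zw)_x=-\rho_x .$$
Multiply by $2w$ and integrate. Since $\|w_x\|_2\le2C_1R$,
$$\frac d{dt}\|w\|_2^2=-\int z_xw^2\,dx+2\int\rho\,w_x\,dx\le\|z_x\|_\infty\|w\|_2^2+C\|\rho\|_2 .$$
We also have $\|u-z\|_2\le C2^{-n}$ and $\|w(0)\|_2\le\|\tilde\varphi-\varphi\|_2+C2^{-n}$. Gronwall's inequality and (11) complete the proof. ∎

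## 5. Proof of the theorem

**(a)** This is Proposition 3 with $K=1$.

**(b)** Let $(\varepsilon_k,\varphi_k)\to(\varepsilon,\varphi)$ in $[0,1]\times H^s$. Put
$$u_k=S_{\varepsilon_k}\varphi_k,\qquad u=S_\varepsilon\varphi,\qquad R=1+\sup_{[0,T]}\|u\|_{H^1}.$$
For large $k$ we have $\|\varphi_k\|_{H^1}\le R$. Proposition 4 gives, for every $n$,
$$\limsup_{k\to\infty}\ \sup_{[0,T_R]}\|u_k-u\|_2^2\le Ce^{C\sqrt n}\,2^{-n}.$$
Letting $n\to\infty$ shows that $u_k\to u$ in $C([0,T_R];L^2)$.

By (8) and Proposition 3, for every $K\ge1$,
$$\limsup_{k\to\infty}\ \sup_{[0,T_R]}\|u_k-u\|_{H^s}\le\limsup_{k\to\infty}C_s\big(\|\varphi_k\|_{s,K}+\|\varphi\|_{s,K}\big)=2C_s\|\varphi\|_{s,K}.$$
Letting $K\to\infty$ shows that $u_k\to u$ in $C([0,T_R];H^s)$.

In particular, $u_k(T_R)\to u(T_R)$ in $H^s$. If $T_R<T$, then $\|u(T_R)\|_{H^1}\le R-1$, so the argument can be restarted at time $T_R$ with the same $R$. Finitely many steps cover $[0,T]$.

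**(c)** Suppose the claim fails. Along a subsequence there are then $\eta>0$ and $\varepsilon_k\in[0,1]$ with
$$\|S_{\varepsilon_k}\varphi_k-S_{\varepsilon_k}\varphi\|_{C([0,T];H^s)}\ge\eta .$$
Passing to a further subsequence, we may assume $\varepsilon_k\to\varepsilon\in[0,1]$. By (b), both $S_{\varepsilon_k}\varphi_k$ and $S_{\varepsilon_k}\varphi$ converge to $S_\varepsilon\varphi$ in $C([0,T];H^s)$, a contradiction. ∎
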